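\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Limit theorems for time-varying regression by independent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang and Wu (2012) that the weighted integrated squared error in a time-varying regression with dependent, nonstationary errors and covariates is asymptotically normal. The estimator is approximated by a linear combination of independent block sums, closely enough that the Cauchy--Schwarz inequality carries the approximation over to its square. The only limit law used is Lyapunov's theorem. The argument allows more bandwidths and a weaker dependence condition than the original, and it also gives the $n^{1/2}$-rate limit theorem for the parametric component.
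\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62G10, 62G20; secondary 60F05.\\
\emph{Key words and phrases.} Blocking, integrated squared error, local stationarity, quadratic forms, time-varying coefficients.

\section{Introduction}

Regressions whose coefficients drift over time have a long history in statistics and econometrics; see, for example, \cite{Robinson,Cai,ZhouWu}. We work with one realization of the model
\begin{equation}\label{model}
y_i=x_i^\top\beta(i/n)+e_i,\qquad i=1,\ldots,n,
\end{equation}
in which $\beta:[0,1]\to\mathbb R^p$ is smooth and $E(e_i\mid x_i)=0$. Significance and constancy of a group of coefficients can both be expressed through the hypothesis
\begin{equation}\label{null}
H_0:\ A\beta(\cdot)\equiv a,
\end{equation}
with a given matrix $A\in\mathbb R^{s\times p}$ and a known or unknown $a\in\mathbb R^s$.

Chen and Hong \cite{ChenHong} tested constancy for stationary $\beta$-mixing data. Zhang and Wu \cite{ZW} treated locally stationary processes that need not be mixing. Their main result, Theorem 3.2 of that paper, is a central limit theorem for a weighted $L^2$ distance between $a$ and the local linear estimate of $A\beta(\cdot)$. Statistics of this kind were later used for time-varying ARCH \cite{Truquet} and vector autoregressive \cite{YGP} models. The proof in \cite{ZW} draws on a Nagaev-type inequality \cite{LXW}, a uniform Bahadur representation \cite{ZhouWu} and a limit theorem for quadratic forms of dependent variables \cite{ZW11}. The last is obtained by an $m$-dependent approximation followed by a martingale approximation; see also \cite{LiuWu}. For related statistics, Zhou used an approximation by Gaussian quadratic forms \cite{ZhouB} and a Fourier analysis of weighted $V$-statistics \cite{ZhouV}.

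We show that none of these tools is needed. With bandwidth $b$, the standardized estimation error has size one, and the integral of its square fluctuates on the scale $b^{1/2}$. We may therefore change the error process by $o_p(b^{1/2})$ in $L^2[0,1]$ \emph{before} squaring it. Cut the sample into blocks of length $(nb)^{1/2}$, condition each block on its own innovations, and hold the kernel weight fixed within each block. The last two operations cost $O\{(nb)^{-1/4}\}$, which is $o(b^{1/2})$ exactly when $nb^3\to\infty$. That condition is already among the hypotheses of \cite{ZW}. What remains is a banded quadratic form in independent vectors, and it is easily reduced to a sum of independent variables.

Section \ref{sec:model} fixes the setting. Section \ref{sec:main} states the main result, Theorem \ref{thm:test}, and a by-product on estimation, Theorem \ref{thm:est}; they contain the theorems with the same numbers in \cite{ZW}. It also records where the ingredients come from. The complete argument occupies the Appendix.

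\section{Model assumptions}\label{sec:model}

Let $b=b_n$ be a bandwidth. The local linear estimate $\tilde\beta(t)$ is the component $\theta_0$ of the minimizer of
\begin{equation}\label{criterion}
\sum_{i=1}^n\{y_i-x_i^\top(\theta_0+v_i\theta_1)\}^2K(v_i),\qquad v_i=v_i(t)=(i/n-t)/b,
\end{equation}
over $\theta_0,\theta_1\in\mathbb R^p$. The kernel $K$ is symmetric, has bounded variation, vanishes outside $[-1,1]$ and integrates to one. This includes the $\mathcal C^1[-1,1]$ kernels of \cite{ZW}. With $\phi(v)=(1,v)^\top$, the problem \eqref{criterion} is understood to be nondegenerate:
\begin{equation}\label{kernel}
S_u=\int_{-u}^1\phi(v)\phi(v)^\top K(v)\,dv\quad\text{is positive definite for }0\le u\le1.
\end{equation}
Every nonnegative kernel satisfies \eqref{kernel}. For signed kernels the condition is implicit in \cite{ZW}: Remark \ref{rem} shows that their Theorem 3.2 cannot hold for a kernel that violates it.

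Let $\varepsilon_i$, $i\in\mathbb Z$, be independent and identically distributed, put $\F_i=(\ldots,\varepsilon_{i-1},\varepsilon_i)$, and suppose that
\[
x_i=G(i/n;\F_i),\qquad e_i=H(i/n;\F_i)
\]
for measurable $G$ and $H$. Set $L=GH$ and $L_i=x_ie_i$; both $G(t;\F_0)$ and $L(t;\F_0)$ are square integrable. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|X\|_q=(E|X|^q)^{1/q}$ and $\|X\|=\|X\|_2$. Let $\F_k'$ be $\F_k$ with $\varepsilon_0$ replaced by an independent copy. The functional dependence measures \cite{Wu} of a process $J$ are
\[
\delta_{k,q}(J)=\sup_{0\le t\le1}\|J(t;\F_k)-J(t;\F_k')\|_q,\qquad
\Theta_{r,q}(J)=\sum_{k\ge r}\delta_{k,q}(J).
\]
Define
\[
M(t)=E\{G(t;\F_0)G(t;\F_0)^\top\},\qquad
\Lambda(t)=\sum_{h\in\mathbb Z}\cov\{L(t;\F_0),L(t;\F_h)\}.
\]
The following four conditions are those of \cite{ZW}.
\begin{itemize}
\item[(A1)] $\beta$ has three continuous derivatives on $[0,1]$.
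\item[(A2)] $\|J(t;\F_0)-J(u;\F_0)\|\le C|t-u|$ for $J=G$ and $J=L$.
\item[(A3)] $\Theta_{0,4}(G)<\infty$, and $\Theta_{0,\iota}(L)<\infty$ for some $\iota>2$.
\item[(A4)] The eigenvalues of $M(t)$ have a positive lower bound that does not depend on $t$.
\end{itemize}
Since $EL_i=0$ for all $i$ and $n$, (A2) gives $EL(t;\F_0)=0$ for every $t$. Our only requirement on the bandwidth is
\begin{equation}\label{band}
nb^3\to\infty\quad\text{and}\quad nb^6\to0.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Parameter estimation}

Put $a=\int_0^1A\beta(t)\,dt$, which agrees with \eqref{null} when $H_0$ holds. Let $\Xi(t)=M(t)^{-1}\Lambda(t)M(t)^{-1}$, $\kappa_2=\int v^2K(v)\,dv$ and $\xi_n=\frac12b^2\kappa_2\int_0^1A\beta''(t)\,dt$.

\begin{theorem}\label{thm:est}
Under \textup{(A1)--(A4)} and \eqref{band},
\[
n^{1/2}\Big\{\int_0^1A\tilde\beta(t)\,dt-a-\xi_n\Big\}\Rightarrow N\Big\{0,\int_0^1A\Xi(t)A^\top dt\Big\}.
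\]
\end{theorem}

In \cite{ZW} this is proved for $b\asymp n^{-c}$ with $1/6<c<\min\{1/3,1/2-1/(2\iota)\}$, under an additional decay condition on $\Theta_{r,\iota}(L)$. Under $H_0$ we have $\xi_n=0$, so the theorem supplies an estimate $\hat a$ of the kind required below. It is not used in the proof of Theorem \ref{thm:test}.

\subsection{Hypothesis testing}

Let $W(t)$ be a symmetric positive definite $s\times s$ matrix that is continuous in $t\in[0,1]$. The test statistic is
\[
T_n(a)=\int_0^1\{A\tilde\beta(t)-a\}^\top W(t)\{A\tilde\beta(t)-a\}\,dt.
\]
Its limit involves $K^*(x)=\int K(v)K(v+2|x|)\,dv$, $K_2^*=\int_{-1}^1K^*(x)^2dx$ and
\[
\Xi_l=\int_0^1\tr\big[\{W(t)^{1/2}A\Xi(t)A^\top W(t)^{1/2}\}^l\big]\,dt,\qquad l=1,2.
\]

\begin{theorem}\label{thm:test}
Suppose that \textup{(A1)--(A4)}, \eqref{band} and $H_0$ hold, and that
\begin{equation}\label{dep}
\Theta_{0,4}(L)<\infty,\qquad\sum_{k\ge1}k\,\delta_{k,2}(L)<\infty.
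\end{equation}
Then
\begin{equation}\label{clt}
nb^{1/2}\{T_n(a)-(nb)^{-1}K^*(0)\Xi_1\}\Rightarrow N(0,4K_2^*\Xi_2).
\end{equation}
The same limit holds for $T_n(\hat a)$ whenever $\hat a-a=O_p(n^{-1/2})$.
\end{theorem}

In place of \eqref{band} and the second part of \eqref{dep}, Zhang and Wu assume that $\Theta_{r,\iota}(L)=O(r^{-\nu})$ with $\nu>1$, and that $b\asymp n^{-c}$ with
\[
2/11<c<\min\{1/3,\ 3/5-4/(5\iota),\ 2-4/\iota\}.
\]
Such bandwidths satisfy \eqref{band}, and $\sum_kk\delta_{k,2}(L)=\sum_{r\ge1}\Theta_{r,2}(L)\le\sum_{r\ge1}\Theta_{r,\iota}(L)<\infty$. Their theorem is thus a special case. The admissible exponents now fill the interval $1/6<c<1/3$, whatever the value of $\iota$.

\subsection{A comparison with earlier proofs}

In \cite{ZW} the dependence is removed after the estimator has been squared. This calls for a theory of dependent quadratic forms, an iterated limit and a separate expansion of the mean. Here the dependence is removed from a linear statistic, using one inequality for sums (Lemma \ref{lem:sum}). The mean and variance of the square are then computed from independence. We also measure the linearization error in $L^2[0,1]$ rather than uniformly, so that no tail inequality is required.

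The individual devices are not new. Lemma \ref{lem:sum} is the projection method of Hannan \cite{Hannan} and Wu \cite{Wu}. Its reversed form and its combination with summation by parts are as in Lemma A.1 of \cite{ZW}, and our treatment of $\hat a$ also follows that paper. Equivalent kernels are standard \cite{FG}. Blocking goes back to Bernstein \cite{Bernstein}; it has recently been used for Gaussian approximation in \cite{MS} and for a high-dimensional sum of squares in \cite{FMW}. Conditioning on a block of innovations is a variant of the $m$-dependent approximation in \cite{LiuWu}. Lemma \ref{lem:quad} is a limit theorem of the type proved by Hall \cite{Hall} and de Jong \cite{deJong}, although we do not appeal to their results. Our contribution is the observation that these elementary devices already achieve the accuracy $o(b^{1/2})$ under the hypotheses of the theorem.

The auxiliary Lemma A.5 of \cite{ZW}, which concerns an exactly centered quadratic form, allows smaller bandwidths than their theorem does. We bypass that lemma and do not recover it in its full range. Their results on local power and variable selection are not considered here.

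\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Besides martingale convergence, the proofs use two textbook facts; see \cite{HH}. The first follows from the inequalities of Doob, Burkholder and Minkowski: for martingale differences $d_i$ in a Euclidean space and $q\ge2$,
\begin{equation}\label{burk}
\Big\|\max_r\Big|\sum_{i\le r}d_i\Big|\Big\|_q^2\le C_q\sum_i\|d_i\|_q^2.
\end{equation}
The second is Lyapunov's theorem: if for each $n$ the $Y_{n,r}$ are independent and centered, $\sum_rEY_{n,r}^2\to\sigma^2\ge0$, and $\sum_rE|Y_{n,r}|^q\to0$ for some $q>2$, then $\sum_rY_{n,r}\Rightarrow N(0,\sigma^2)$.

Throughout, $n$ is large, and constants do not depend on $n$ or on time arguments. Write $x\wedge y=\min(x,y)$ and $|f|_{L^2}=(\int_0^1|f(t)|^2dt)^{1/2}$. By Markov's inequality, $\sup_t\|f(t)\|=O(c_n)$ implies $|f|_{L^2}=O_p(c_n)$. We also use the fact that a Riemann sum differs from its integral by at most the mesh times the total variation of the integrand.

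Let $\G_r=\sigma(\varepsilon_r,\varepsilon_{r+1},\ldots)$ and $\Pi_r=E(\cdot\mid\G_r)-E(\cdot\mid\G_{r+1})$. The $\Pi_r$ are mutually orthogonal projections.

\begin{lemma}\label{lem:sum}
Let $q\ge2$, and let $X_i$ be a centered, square integrable function of $\F_i$. Then
\begin{equation}\label{proj}
\Big\|\max_r\Big|\sum_{i=r}^nX_i\Big|\Big\|_q\le C_q\sum_{k\ge0}\Big(\sum_{i=1}^n\|\Pi_{i-k}X_i\|_q^2\Big)^{1/2}.
\end{equation}
Moreover, $\|\Pi_{i-k}J(t;\F_i)\|_q\le\delta_{k,q}(J)$. Hence, if $X_i=C_i\{J(\tau_i;\F_i)-EJ(\tau_i;\F_i)\}$ with nonrandom $\tau_i\in[0,1]$ and linear maps $C_i$, the right side of \eqref{proj} is at most $C_q\Theta_{0,q}(J)(\sum_i|C_i|^2)^{1/2}$.
\end{lemma}

\begin{proof}
As $E(X_i\mid\G_{i+1})=0$, martingale convergence gives $X_i=\sum_{k\ge0}\Pi_{i-k}X_i$. For fixed $k$ the terms $\Pi_{i-k}X_i$, taken in the order $i=n,\ldots,1$, are martingale differences. Apply \eqref{burk} and sum over $k$. Next, let $X'$ be $X=J(t;\F_i)$ with $\varepsilon_{i-k}$ replaced by an independent copy. Then $\Pi_{i-k}X=E(X-X'\mid\G_{i-k})$, whose norm is at most $\delta_{k,q}(J)$.
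\end{proof}

The lemma with a single summand shows that $\sup_t\|G(t;\F_0)\|_4<\infty$. By the Cauchy--Schwarz inequality, $\Theta_{0,2}(GG^\top)<\infty$ and $M$ is Lipschitz. By (A4), so is $M^{-1}$.

To linearize the estimate, define
\[
S(t)=\int_{-t/b}^{(1-t)/b}\phi(v)\phi(v)^\top K(v)\,dv,\qquad K_t(v)=(1,0)S(t)^{-1}\phi(v)K(v).
\]
Up to the sign of its off-diagonal entries, $S(t)$ is one of the matrices in \eqref{kernel}. Thus $S(t)^{-1}$ and $K_t$ are uniformly bounded. For $b\le t\le1-b$ we have $S(t)=\operatorname{diag}(1,\kappa_2)$ and $K_t=K$. Put
\[
r_i(t)=\beta(i/n)-\beta(t)-(i/n-t)\beta'(t),
\]
which is $O(b^2)$ when $|v_i|\le1$. From now on (A1)--(A4) and \eqref{band} are in force.

\begin{lemma}\label{lem:lin}
With a remainder satisfying $|\Delta|_{L^2}=o_p(n^{-1/2})$,
\begin{equation}\label{lin}
\tilde\beta(t)-\beta(t)=\frac1{nb}\sum_{i=1}^nK_t(v_i)\{M(t)^{-1}L_i+r_i(t)\}+\Delta(t).
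\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=n^{-1/2}b^{-1}+b$. By \eqref{band},
\begin{equation}\label{rho}
\rho\to0\quad\text{and}\quad\rho\{(nb)^{-1/2}+b^2\}=o(n^{-1/2}).
\end{equation}
By the normal equations, the minimizer of \eqref{criterion} differs from $(\beta(t),b\beta'(t))$ by $U(t)^{-1}Y(t)$, where
\begin{align*}
U(t)&=\frac1{nb}\sum_iK(v_i)\,\phi(v_i)\phi(v_i)^\top\otimes x_ix_i^\top,\\
Y(t)&=\frac1{nb}\sum_iK(v_i)\,\phi(v_i)\otimes\{L_i+x_ix_i^\top r_i(t)\},
\end{align*}
provided $U(t)$ is positive definite. Since $K\phi\phi^\top$ has bounded variation, summation by parts and Lemma \ref{lem:sum} show that replacing $x_ix_i^\top$ by $M(i/n)$ changes $U(t)$, for all $t$ at once, by at most
\[
\frac C{nb}\max_r\Big|\sum_{i=r}^n\{x_ix_i^\top-M(i/n)\}\Big|=O_p(n^{-1/2}b^{-1}).
\]
Replacing $M(i/n)$ by $M(t)$, and then the sum by an integral, costs $O\{b+(nb)^{-1}\}$. So $U(t)=S(t)\otimes M(t)+O_p(\rho)$ uniformly in $t$. With probability tending to one all the $U(t)$ are therefore positive definite, and
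\[
\sup_t|U(t)^{-1}-S(t)^{-1}\otimes M(t)^{-1}|=O_p(\rho).
\]
Lemma \ref{lem:sum} and the triangle inequality give $\|Y(t)\|\le C\{(nb)^{-1/2}+b^2\}$. By \eqref{rho}, we may thus replace $U^{-1}Y$ by $(S^{-1}\otimes M^{-1})Y$ at a cost of $o_p(n^{-1/2})$ in $L^2[0,1]$. The first $p$ coordinates of the latter vector differ from the sum in \eqref{lin} by
\[
\frac1{nb}\sum_iK_t(v_i)M(t)^{-1}\{x_ix_i^\top-M(t)\}r_i(t).
\]
This has mean $O(b^3)$ and, by Lemma \ref{lem:sum}, a centered part of norm $O\{b^2(nb)^{-1/2}\}$. Both are $o(n^{-1/2})$.
\end{proof}

We now form the blocks. Let $\ell=\lceil(nb)^{1/2}\rceil$ be their length, $m=nb/\ell$ the number of blocks per bandwidth, and $N=\lfloor n/\ell\rfloor\le m/b$. For $1\le j\le N$ put
\[
I_j=\{(j-1)\ell+1,\ldots,j\ell\},\qquad t_j=j\ell/n,\qquad
\eta_j=\ell^{-1/2}\sum_{i\in I_j}E(L_i\mid\varepsilon_r,\ r\in I_j).
\]
The $\eta_j$ are centered and \emph{independent}; let $\Sigma_j=E(\eta_j\eta_j^\top)$. With $\delta_k=\delta_{k,2}(L)$, the approximation errors will be bounded in terms of
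\[
\omega_n=\sum_{k\ge0}\delta_k\{(k/\ell)\wedge1\}^{1/2}+\sum_{k\ge0}(\delta_k\wedge b).
\]

\begin{lemma}\label{lem:block}
The block sums have the following properties.
\begin{itemize}
\item[\textup{(i)}] $\|\eta_j\|_q\le C_q\Theta_{0,q}(L)$ for $q\ge2$.
\item[\textup{(ii)}] $\|\sum_jC_j(\ell^{-1/2}\sum_{i\in I_j}L_i-\eta_j)\|\le C\omega_n(\sum_j|C_j|^2)^{1/2}$ for nonrandom matrices $C_j$.
\item[\textup{(iii)}] $\Lambda$ is continuous, and $|\Sigma_j-\Lambda(t)|\le C\omega_n$ whenever $|t-t_j|\le b$.
\item[\textup{(iv)}] $\omega_n\to0$. Under \eqref{dep}, $\omega_n+m^{-1/2}=o(b^{1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\in I_j$, the conditional expectation in $\eta_j$ equals $E(L_i\mid\G_{(j-1)\ell+1})$. Its projection $\Pi_{i-k}$ is $\Pi_{i-k}L_i$ if $i-k\in I_j$, and zero otherwise. The second case occurs for $k\wedge\ell$ indices $i$ in each block. So (i) and (ii) follow from \eqref{proj}.

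For (iii), let $\zeta=\ell^{-1/2}\sum_{i\in I_j}L(t;\F_i)$. Since $|i/n-t|\le2b$ for $i\in I_j$, (A2) gives
\[
\|\Pi_{i-k}\{L_i-L(t;\F_i)\}\|\le C(\delta_k\wedge b).
\]
By \eqref{proj} and (ii), $\|\eta_j-\zeta\|\le C\omega_n$. Both vectors have bounded norm, so $|\Sigma_j-E(\zeta\zeta^\top)|\le C\omega_n$. By orthogonality of the $\Pi_r$, the lag-$h$ autocovariance $\gamma_h(t)$ of the stationary sequence $L(t;\F_i)$ satisfies $|\gamma_h(t)|\le\sum_{r\ge0}\delta_r\delta_{r+|h|}$. Hence $\Lambda=\sum_h\gamma_h$ is a uniformly convergent series of continuous functions, and
\[
|\Lambda(t)-E(\zeta\zeta^\top)|\le\sum_h\Big(\frac{|h|}\ell\wedge1\Big)|\gamma_h(t)|
\le2\sum_{r\ge0}\delta_r\sum_{k\ge0}\Big(\frac k\ell\wedge1\Big)\delta_k\le C\omega_n.
\]

The first claim in (iv) is dominated convergence. Both $\ell^{-1/2}$ and $m^{-1/2}$ are of order $(nb)^{-1/4}=o(b^{1/2})$, and under \eqref{dep} the first sum in $\omega_n$ is $O(\ell^{-1/2})$. For any $c>0$, splitting the second sum at $k=cb^{-1/2}$ gives
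\[
b^{-1/2}\sum_{k\ge0}(\delta_k\wedge b)\le b^{1/2}+c+c^{-1}\sum_{k>cb^{-1/2}}k\delta_k\to c.
\]
Now let $c\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Multiply \eqref{lin} by $A$ and integrate. The remainder contributes $o_p(n^{-1/2})$. The term $(nb)^{-1}\sum_iK_t(v_i)r_i(t)$ is $O(b^2)$ everywhere and equals $\frac12b^2\kappa_2\beta''(t)+O(b^3+b/n)$ on $[b,1-b]$, so it contributes $\xi_n+o(n^{-1/2})$. What is left, multiplied by $n^{1/2}$, is
\[
n^{-1/2}\sum_iC_iL_i,\qquad C_i=b^{-1}\int_0^1K_t(v_i)AM(t)^{-1}dt.
\]
The $C_i$ are bounded. Apart from $O(nb)$ indices near the two ends, each $i$ lies in a block $I_j$ and has $C_i=AM(t_j)^{-1}+O(b)$. By Lemmas \ref{lem:sum} and \ref{lem:block}(ii), the sum equals
\[
(\ell/n)^{1/2}\sum_jAM(t_j)^{-1}\eta_j+O_p(b^{1/2}+\omega_n).
\]
By Lemma \ref{lem:block}, the covariance matrices of these independent summands add up to $\int_0^1A\Xi(t)A^\top dt+o(1)$, and their absolute moments of order $\iota$ add up to $O(N^{1-\iota/2})$. Apply Lyapunov's theorem to each linear combination of the coordinates.
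\end{proof}

For the test statistic, let $\T=[2b,1-2b]$ and $B(t)=W(t)^{1/2}AM(t)^{-1}$, and define
\[
w_j(t)=m^{-1/2}K\{(t_j-t)/b\},\qquad\bar Z(t)=B(t)\sum_{j=1}^Nw_j(t)\eta_j.
\]
For each $t$ there are $O(m)$ nonzero weights, each of size $O(m^{-1/2})$. Since $t_N>1-b$, the blocks cover the kernel window of every $t\in\T$. For $t,u\in\T$, a Riemann sum of mesh $1/m$ gives
\begin{equation}\label{riemann}
\sum_jw_j(t)w_j(u)=K^*\Big(\frac{t-u}{2b}\Big)+O(m^{-1}).
\end{equation}

\begin{lemma}\label{lem:quad}
Under \eqref{dep}, $b^{-1/2}\{\int_\T|\bar Z(t)|^2dt-K^*(0)\Xi_1\}\Rightarrow N(0,4K_2^*\Xi_2)$.
\end{lemma}

\begin{proof}
Let $D=B^\top B$, so that $\Xi_l=\int_0^1\tr[\{D(t)\Lambda(t)\}^l]\,dt$. We have
\[
b^{-1/2}\int_\T|\bar Z|^2=\sum_{j,k}\eta_j^\top Q_{jk}\eta_k,\qquad
Q_{jk}=b^{-1/2}\int_\T w_j(t)w_k(t)D(t)\,dt,
\]
where
\begin{equation}\label{Q}
\|\eta_j\|_4\le C,\qquad|Q_{jk}|^2\le Cb/m^2,\qquad Q_{jk}=0\ \text{ if }|j-k|>2m.
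\end{equation}

\emph{The diagonal.} The sum over $j=k$ has variance $O(Nb/m^2)=O(1/m)$. By \eqref{riemann} and Lemma \ref{lem:block}(iii), its mean is
\[
b^{-1/2}\int_\T\sum_jw_j(t)^2\tr\{D(t)\Sigma_j\}\,dt
=b^{-1/2}\{K^*(0)\Xi_1+O(m^{-1}+\omega_n+b)\}.
\]
By Lemma \ref{lem:block}(iv), this sum is $b^{-1/2}K^*(0)\Xi_1+o_p(1)$. It remains to treat $V=2\sum_{j<k}\eta_j^\top Q_{jk}\eta_k$.

\emph{The variance.} The terms of $V$ are centered and uncorrelated, so
\begin{align*}
\var(V)&=2\sum_{j\ne k}\tr(Q_{jk}\Sigma_kQ_{jk}\Sigma_j)\\
&=\frac2b\iint_{\T^2}\sum_{j\ne k}w_j(t)w_j(u)w_k(t)w_k(u)\tr\{D(t)\Sigma_kD(u)\Sigma_j\}\,du\,dt.
\end{align*}
Only the strip $|t-u|\le2b$, of area $O(b)$, contributes. In every nonzero term the trace is $\tr[\{D(t)\Lambda(t)\}^2]+o(1)$ uniformly, by Lemma \ref{lem:block}(iii) and the continuity of $D$. The products of weights have bounded absolute sum, and restoring the terms $j=k$ changes their sum by $O(1/m)$. Thus \eqref{riemann} yields
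\[
\var(V)=\frac2b\iint_{\T^2}K^*\Big(\frac{t-u}{2b}\Big)^2\tr[\{D(t)\Lambda(t)\}^2]\,du\,dt+o(1)\to4K_2^*\Xi_2.
\]

\emph{Normality.} Cut $\{1,\ldots,N\}$ into $O(b^{-1/2})$ intervals, each with at most $mb^{-1/2}$ elements. Let $V_r$ be the part of $V$ with both indices in the $r$th interval. The $V_r$ are independent. Each cut separates $O(m^2)$ pairs with $Q_{jk}\ne0$, so by \eqref{Q}
\[
\Big\|V-\sum_rV_r\Big\|^2\le Cb^{-1/2}\cdot m^2\cdot b/m^2\to0.
\]
Now apply \eqref{burk} first in $k$ and then in $j$, using that $\eta_k$ is independent of the earlier $\eta_j$. With all indices in the $r$th interval,
\[
\|V_r\|_4^2\le C\sum_k\|\eta_k\|_4^2\,\Big\|\sum_{j<k}Q_{jk}\eta_j\Big\|_4^2
\le C\sum_{j<k}|Q_{jk}|^2\le Cmb^{-1/2}\cdot m\cdot b/m^2=Cb^{1/2}.
\]
Hence $\sum_rEV_r^4=O(b^{1/2})$, and Lyapunov's theorem applies to $\sum_rV_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
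Put
\[
X(t)=(nb)^{1/2}W(t)^{1/2}\{A\tilde\beta(t)-a\},\qquad
Z(t)=(nb)^{-1/2}B(t)\sum_iK_t(v_i)L_i,
\]
so that $nbT_n(a)=|X|_{L^2}^2$. Under $H_0$ we have $Ar_i(t)=0$. Lemmas \ref{lem:lin} and \ref{lem:sum} therefore give
\begin{equation}\label{XZ}
|X-Z|_{L^2}=o_p(b^{1/2}),\qquad\sup_t\|Z(t)\|\le C.
\end{equation}

Let $t\in\T$, so that $K_t=K$. The oscillations of $i\mapsto K(v_i)$ over the blocks add up to at most the total variation of $K$, whence
\[
\frac1{nb}\sum_j\sum_{i\in I_j}\big[K(v_i)-K\{(t_j-t)/b\}\big]^2\le\frac{C\ell}{nb}=\frac Cm.
\]
In $Z(t)$, replace $K(v_i)$ by $K\{(t_j-t)/b\}$ using Lemma \ref{lem:sum}, and then replace the normalized block sums by the $\eta_j$ using Lemma \ref{lem:block}(ii). This gives
\begin{equation}\label{ZZ}
\sup_{t\in\T}\|Z(t)-\bar Z(t)\|\le C(m^{-1/2}+\omega_n)=o(b^{1/2}).
\end{equation}
By \eqref{XZ}, the integral of $|Z|^2$ is $O_p(1)$ over $[0,1]$ and $O_p(b)$ over $[0,1]\setminus\T$. The Cauchy--Schwarz inequality, with \eqref{XZ} and \eqref{ZZ}, now shows that
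\[
nbT_n(a)=\int_0^1|Z|^2+o_p(b^{1/2})=\int_\T|\bar Z|^2+o_p(b^{1/2}),
\]
and \eqref{clt} follows from Lemma \ref{lem:quad}.

Finally, let $d=(nb)^{1/2}(\hat a-a)=O_p(b^{1/2})$. Then
\[
nb\{T_n(\hat a)-T_n(a)\}=d^\top\Big(\int_0^1W\Big)d-2d^\top\int_0^1W^{1/2}X.
\]
The vector $\int_0^1W^{1/2}Z$ has the form $\sum_iC_iL_i$ with $|C_i|\le C(b/n)^{1/2}$, so it is $O_p(b^{1/2})$ by Lemma \ref{lem:sum}. By \eqref{XZ}, so is $\int_0^1W^{1/2}X$. The last display is therefore $O_p(b)=o_p(b^{1/2})$, which proves the second assertion.
\end{proof}

\begin{remark}\label{rem}
This remark is not used above. It shows that \eqref{kernel} does not restrict the theorem of \cite{ZW}. Let a kernel $K\in\mathcal C^1[-1,1]$ violate \eqref{kernel}. Take $p=s=1$, $x_i=A=W=1$, $\beta=0$ and independent standard normal errors. Then $U(bu)=S_u+O\{(nb)^{-1}\}$ for $0\le u\le1$. If some $S_u$ has a negative eigenvalue, \eqref{criterion} has no minimum on an interval of values of $t$, and $T_n$ is undefined.

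Otherwise all $S_u$ are positive semidefinite and some $S_{u_0}$ is singular. Write $\mu_l(u)=\int_{-u}^1v^lK(v)\,dv$. If $\mu_2(u)=0$ for some $u$, semidefiniteness, symmetry and integration by parts give
\[
0=\mu_1(u)=\int_u^1v^{-1}\mu_2'(v)\,dv=\mu_2(1)+\int_u^1v^{-2}\mu_2(v)\,dv.
\]
Then $\mu_2(0)=\mu_2(1)/2=0$, and the same identity at $u=0$ forces $\mu_2\equiv0$, that is, $K\equiv0$. Hence $\mu_2(u_0)>0$.

On an interval $I\subset[0,b]$ of length $1/n$ containing $bu_0$, we have $\det U(t)=O\{(nb)^{-1}\}$. The numerator of $\tilde\beta(t)$ in Cramer's rule is centered normal, with variance
\[
\frac1{nb}\Big[\int_{-u_0}^1\{\mu_2(u_0)-\mu_1(u_0)v\}^2K(v)^2dv+o(1)\Big]\ge\frac c{nb}
\]
for some $c>0$. So, if it is defined, $T_n(0)\ge c'b\cdot n\int_Ig(t)^2dt$, where $c'>0$ and each $g(t)$ is standard normal. The factor $n\int_Ig^2$ has mean $1$ and second moment at most $3$. By the Paley--Zygmund inequality it exceeds $1/2$ with probability at least $1/12$. This is incompatible with \eqref{clt}, which implies $T_n(0)=O_p\{(nb)^{-1}\}=o_p(b)$.
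\end{remark}

\begin{thebibliography}{99}

\bibitem{Bernstein} \textsc{Bernstein, S.} (1927). Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes. \emph{Math. Ann.} \textbf{97} 1--59.

\bibitem{Cai} \textsc{Cai, Z.} (2007). Trending time-varying coefficient time series models with serially correlated errors. \emph{J. Econometrics} \textbf{136} 163--188.

\bibitem{ChenHong} \textsc{Chen, B.} and \textsc{Hong, Y.} (2012). Testing for smooth structural changes in time series models via nonparametric regression. \emph{Econometrica} \textbf{80} 1157--1183.

\bibitem{deJong} \textsc{de Jong, P.} (1987). A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} \textbf{75} 261--277.

\bibitem{FG} \textsc{Fan, J.} and \textsc{Gijbels, I.} (1996). \emph{Local Polynomial Modelling and Its Applications}. Chapman \& Hall, London.

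\bibitem{FMW} \textsc{Feng, L., Ma, H.} and \textsc{Wang, Z.} (2026). Testing alpha in high-dimensional conditional time-varying factor models with dependent observations. arXiv:2604.13772.

\bibitem{Hall} \textsc{Hall, P.} (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{J. Multivariate Anal.} \textbf{14} 1--16.

\bibitem{HH} \textsc{Hall, P.} and \textsc{Heyde, C. C.} (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press, New York.

\bibitem{Hannan} \textsc{Hannan, E. J.} (1979). The central limit theorem for time series regression. \emph{Stochastic Process. Appl.} \textbf{9} 281--289.

\bibitem{LiuWu} \textsc{Liu, W.} and \textsc{Wu, W. B.} (2010). Asymptotics of spectral density estimates. \emph{Econometric Theory} \textbf{26} 1218--1245.

\bibitem{LXW} \textsc{Liu, W., Xiao, H.} and \textsc{Wu, W. B.} (2013). Probability and moment inequalities under dependence. \emph{Statist. Sinica} \textbf{23} 1257--1272.

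\bibitem{MS} \textsc{Mies, F.} and \textsc{Steland, A.} (2023). Sequential Gaussian approximation for nonstationary time series in high dimensions. \emph{Bernoulli} \textbf{29} 3114--3140.

\bibitem{Robinson} \textsc{Robinson, P. M.} (1989). Nonparametric estimation of time-varying parameters. In \emph{Statistical Analysis and Forecasting of Economic Structural Change} (P. Hackl, ed.) 253--264. Springer, Berlin.

\bibitem{Truquet} \textsc{Truquet, L.} (2015). Parameter stability and semiparametric inference in time-varying ARCH models. arXiv:1506.02984.

\bibitem{Wu} \textsc{Wu, W. B.} (2005). Nonlinear system theory: Another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} 14150--14154.

\bibitem{YGP} \textsc{Yan, Y., Gao, J.} and \textsc{Peng, B.} (2021). On time-varying VAR models: Estimation, testing and impulse response analysis. arXiv:2111.00450.

\bibitem{ZW11} \textsc{Zhang, T.} and \textsc{Wu, W. B.} (2011). Testing parametric assumptions of trends of a nonstationary time series. \emph{Biometrika} \textbf{98} 599--614.

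\bibitem{ZW} \textsc{Zhang, T.} and \textsc{Wu, W. B.} (2012). Inference of time-varying regression models. \emph{Ann. Statist.} \textbf{40} 1376--1402. arXiv:1208.3552.

\bibitem{ZhouV} \textsc{Zhou, Z.} (2014). Inference of weighted $V$-statistics for nonstationary time series and its applications. \emph{Ann. Statist.} \textbf{42} 87--114.

\bibitem{ZhouB} \textsc{Zhou, Z.} (2014). Nonparametric specification for non-stationary time series regression. \emph{Bernoulli} \textbf{20} 78--108.

\bibitem{ZhouWu} \textsc{Zhou, Z.} and \textsc{Wu, W. B.} (2010). Simultaneous inference of linear models with time varying coefficients. \emph{J. R. Stat. Soc. Ser. B Stat. Methodol.} \textbf{72} 513--531.

\end{thebibliography}
\end{document}
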